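\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\FT}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}

\title{\bf Partial difference sets from quadratic forms\\ in abelian $p$-groups of arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Wen, Xiang and Yin constructed families of disjoint partial difference sets, of Latin
square type and of negative Latin square type, in the additive group of $\F_q^{2m}$, $q=p^k$.
We ask which other abelian groups contain families with the same parameters. Let $H$ be abelian
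of order $p^{2m}$ and rank at least four. For odd $p$ we prove that $H^k$ contains such a family
if and only if the two largest cyclic factors of $H$ have the same order. For $p=2$ the same
criterion holds in negative Latin square type, provided the exponent is not $4$. We also show that
every negative Latin square type family in $\Z_p^{2k}$, cyclotomic or not, lifts to every abelian
$p$-group of square order with at least $8k+4$ cyclic factors of largest order. This number is
best possible up to a constant factor. As a by-product we determine the abelian $2$-groups that
contain a reversible Hadamard difference set.

\medskip
\noindent{\bf Mathematics Subject Classification:} 05E30, 05B10

\medskip
\noindent{\bf Keywords and Phrases:} Amorphic association scheme, Galois ring, negative Latin
square type, partial difference set, quadratic form, reversible difference set, strongly regular
graph.
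\end{abstract}

\section{Introduction}

All groups in this paper are finite and abelian. Let $G$ be an additively written group of order
$v$, and let $D\subseteq G\setminus\{0\}$ satisfy $-D=D$. We call $D$ a $(v,|D|,\lambda,\mu)$
{\em partial difference set} (PDS) if the number of ways to write a nonzero $x\in G$ as a
difference of two elements of $D$ is $\lambda$ for $x\in D$ and $\mu$ for $x\notin D$.
Equivalently, the Cayley graph ${\rm Cay}(G,D)$ is strongly regular; see \cite{CK,Ma}. A PDS with
parameters
\[
(N^2,\ R(N-\ep),\ \ep N+R^2-3\ep R,\ R^2-\ep R),\qquad \ep=\pm1,
\]
will be called an {\em $(N,R)_\ep$-set}. It has {\em Latin square type} if $\ep=1$, and
{\em negative Latin square type} if $\ep=-1$. Our starting point is the following theorem of Feng,
Wen, Xiang and Yin.

\begin{theorem}[{\cite[Theorem 1.2]{FWXY}}]\label{old}
Let $p$ be a prime and $e\ge2$. Suppose that $e$ divides $p^j+1$ for some $j\geq 1$, and take $j$
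minimal. Let $q=p^{2j\gamma}$ with $\gamma\ge1$, and $f=(q-1)/e$. Let $Q$ be a nonsingular
quadratic form on $\F_q^{2m}$, hyperbolic $(\ep=1)$ or elliptic $(\ep=-1)$. Then the preimages
under $Q$ of the $e$ cyclotomic classes of order $e$ are $(q^m,fq^{m-1})_\ep$-sets.
\end{theorem}

The same conclusion holds for $e=2$ and every odd prime power $q$; this gives the affine polar
graphs \cite{CK}.

Theorem~\ref{old} has been extended in several ways. Momihara and Xiang \cite{MX} replaced uniform
cyclotomy by the assumption that a union of cyclotomic classes of $\F_{q^2}$, of order dividing
$q-1$, is a PDS of negative Latin square type. Wang and Fu \cite{WF} replaced $Q$ by suitable
vectorial dual-bent functions. In both papers the group is elementary abelian.

Less is known in other groups, especially for $\ep=-1$. Davis and Xiang \cite{DX04,DX06} treated
$q=4$ in certain groups of exponent $4$. The product constructions of Polhill \cite{P1}, Chen and
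Polhill \cite{CP}, and Jedwab and Li \cite{JL} reach arbitrary exponents, starting from a negative
Latin square type family in a small direct factor. The families tabulated in \cite[Table 2]{JL} have
$q\le4$. They need a direct factor $\Z_3^2$ when $q=3$, and a direct factor $\Z_2^4$ or $\Z_4^2$ when
$q=4$. Further negative Latin square type PDS, in particular nonelementary groups, appear in
\cite{P2,PDS,SM}.

In this paper we look for the full range of groups in which the conclusion of Theorem~\ref{old}
holds. Write a nontrivial $p$-group $G$ as a product of nontrivial cyclic groups. The {\em rank} of
$G$ is the number of factors, and we let
\[
w(G)=\text{the number of factors of largest order}.
\]
For $q=p^k$, the group in Theorem~\ref{old} is the direct power $H^k$ of $H=\Z_p^{2m}$. Our main
result allows $H$ to vary.

\begin{theorem}\label{main}
Let $q=p^k$ and $e$ be as in Theorem~\ref{old}, or let $q=p^k$ be odd and $e=2$. Put $f=(q-1)/e$.
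Let $H$ be an abelian group of order $p^{2m}$ and rank at least $4$, and let $\ep=\pm1$.
\begin{enumerate}
\item[(1)] If $w(H)\ge2$, then $H^k$ contains $e$ pairwise disjoint $(q^m,fq^{m-1})_\ep$-sets.
\item[(2)] The converse holds if $p$ is odd. It also holds if $p=2$, $\ep=-1$ and the exponent of
$H$ is not $4$.
\end{enumerate}
\end{theorem}

Cyclotomy enters part (1) only through the case $m=1$ of Theorem~\ref{old}. We prove the following
more general statement, in which the initial sets are arbitrary and $N$ need not be a power of $q$.

\begin{theorem}\label{lift}
Let $q=p^k$ and $\ep=\pm1$. Suppose that $\Z_p^{2k}$ contains pairwise disjoint $(q,r_i)_\ep$-sets,
$1\le i\le d$, where $r_1+\cdots+r_d\le q$. Let $G$ be an abelian $p$-group of order $N^2$ that
satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $G=H^k$, where $|H|$ is a square, $w(H)\ge2$, and, if $\ep=-1$, the rank of $H$ is at
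least $4$.
\item[(b)] $G$ is elementary abelian and $N\ge q^3$.
\item[(c)] $w(G)\ge 8k+4$.
\end{enumerate}
Then $G$ contains pairwise disjoint $(N,r_iN/q)_\ep$-sets, $1\le i\le d$.
\end{theorem}

For $\ep=-1$ the inequality on the $r_i$ is automatic. Condition (c) places no restriction on the
exponent or on the smaller cyclic factors. Some condition of this kind is unavoidable:
Theorem~\ref{nec} shows that $w(G)\ge k$ is necessary when $\ep=-1$, $\sum r_i=q-1$ and $N\ge q^2$.
The cases that we cannot decide are listed in Remark~\ref{open}.

As in \cite{FWXY}, the sets give association schemes. A symmetric association scheme is
{\em amorphic} if every way of merging its nondiagonal classes again yields an association scheme.
We use the following theorem of van Dam.

\begin{theorem}[\cite{vD}]\label{vD}
Strongly regular graphs that partition the edges of a complete graph, and that all have Latin square
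type or all have negative Latin square type, form an amorphic association scheme.
\end{theorem}

Section 2 contains the proof of Theorem~\ref{lift} and the resulting association schemes. In
Section 3 we prove the necessary condition, deduce Theorem~\ref{main}, and give the application to
reversible Hadamard difference sets.

\section{Partial difference sets from quadratic forms and Galois rings}

Let $G$ have order $N^2$, character group $\wh G$ and principal character $\chi_0$. For a subgroup
$B$, let $B^\perp$ be the group of characters that are trivial on $B$. For a function $g$ on $G$ put
\[
(\FT g)(\chi)=\frac1N\sum_{x\in G}g(x)\chi(x).
\]
The map $\FT$ preserves inner products. We write $1_D$ for the indicator function of $D$, and
$\chi(D)=\sum_{x\in D}\chi(x)$.

\begin{lemma}\label{char}
Let $\rho=R/N$. A set $D\subseteq G\setminus\{0\}$ is an $(N,R)_\ep$-set if and only if
\begin{equation}\label{crit}
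\FT(1_D-\rho)=\ep\,(1_{D^*}-\rho)
\end{equation}
for some $D^*\subseteq\wh G\setminus\{\chi_0\}$. If an $(N,R_1)_\ep$-set $D_1$ and an
$(N,R_2)_\ep$-set $D_2$ are disjoint, then so are $D_1^*$ and $D_2^*$, and $D_1\cup D_2$ is an
$(N,R_1+R_2)_\ep$-set.
\end{lemma}

\begin{proof}
Equation \eqref{crit} says that $|D|=R(N-\ep)$ and that $\chi(D)\in\{-\ep R,\ep(N-R)\}$ for
$\chi\ne\chi_0$. This is the usual character criterion; see \cite[Corollary 3.3]{Ma} or
\cite[Section 2]{JL}. Summing \eqref{crit} over $\wh G$ gives $|D^*|=|D|$. Taking inner products of the
equations for $D_1$ and $D_2$ then gives $|D_1^*\cap D_2^*|=|D_1\cap D_2|$. The last assertion
follows by adding the two equations.
\end{proof}

For the rest of this section, fix $\ep,q,r_1,\dots,r_d$ as in Theorem~\ref{lift}. Put $\rho_i=r_i/q$
for $1\le i\le d$, and $\rho_0=1-\rho_1-\cdots-\rho_d$. For $T\subseteq G$ and $T^*\subseteq\wh G$, we
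say that the pair $(T,T^*)$ {\em splits} if there are partitions $T=T_0\cup\dots\cup T_d$ and
$T^*=T_0^*\cup\dots\cup T_d^*$, with empty parts allowed, such that
\[
\FT(1_{T_i}-\rho_i1_T)=\ep\,(1_{T_i^*}-\rho_i1_{T^*}),\qquad 0\le i\le d.
\]
The equation for $i=0$ follows from the others. We call $G$ {\em good} if $(G,\wh G)$ splits with
$0\in T_0$ and $\chi_0\in T_0^*$. By Lemma~\ref{char}, the hypothesis of Theorem~\ref{lift} says that
$\Z_p^{2k}$ is good, and the conclusion says that $G$ is good.

We will split the outer layer of $G$ directly and treat the rest by induction. For Latin square type,
a recursion of this shape was used by Jedwab and Li \cite{JL}, following Davis and Jedwab \cite{DJ}.
The main new points are to split the outer layer with sign $\ep=-1$, and to remove an odd number of
cyclic factors of arbitrary order.

\begin{lemma}\label{formal}
\begin{enumerate}
\item[(1)] If $(S,S^*)$ and $(T,T^*)$ split, $S\cap T=\emptyset$ and $S^*\cap T^*=\emptyset$, then
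$(S\cup T,S^*\cup T^*)$ splits.
\item[(2)] If $(T,T^*)$ splits and $\sigma$ is an automorphism of $G$, then
$(\sigma(T),\{\chi\mid\chi\circ\sigma\in T^*\})$ splits.
\item[(3)] Let $B\le A\le G$ with $|A||B|=|G|$. If a pair splits in $A/B$, then its preimage under the
natural maps $A\to A/B$ and $B^\perp\to\wh{A/B}$ splits in $G$.
\item[(4)] Let $A,B$ be as in (3). If $A/B$ is good and $(G\setminus A,\wh G\setminus B^\perp)$
splits, then $G$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition. For (3), let $g$ be a function on $A/B$, and let
$\tilde g$ be its pullback to $A$, extended by zero to $G$. Then $\FT\tilde g$ vanishes outside
$B^\perp$. On $B^\perp$ it is the pullback of $\FT g$, because $|B|/N=|A/B|^{-1/2}$. In (4), part (3)
splits $(A,B^\perp)$ with $0$ and $\chi_0$ in the parts of index $0$, and we apply (1).
\end{proof}

Quadratic forms enter in the next lemma, which is the source of the sign $\ep$. When $u=\kappa$, the
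sets $S_c$ in its proof can be taken to be the affine parts of the quadrics $xy-Q(v)=cx^2$, which share
the tangent hyperplane $x=0$. Filling in that hyperplane by Lemma~\ref{formal}(4) is then akin to the
pivoting of quadrics in \cite{DHOP}.

\begin{lemma}\label{quad}
Let $E=X\times Y\times U$, where $X\cong Y\cong\Z_p^\kappa$, $U\cong\Z_p^{2u}$ and $\kappa\ge k$.
Suppose that $u\ge\kappa$, or that $u=0$ and $\ep=1$. Let $T=\{(x,y,v)\in E\mid x\ne0\}$, and let
$T^*$ be the set of characters that are nontrivial on $Y$. Then $(T,T^*)$ splits.
\end{lemma}

\begin{proof}
Put $s=p^\kappa$ and $s'=p^u$, and assume first that $u\ge\kappa$. Identify $X$ and $Y$ with $\F_s$,
and $U$ with $\F_{s'}^2$. Let $\psi,\psi'$ be the canonical additive characters of $\F_s,\F_{s'}$. Let
$Q$ be a nonsingular quadratic form on $U$ over $\F_{s'}$, hyperbolic if $\ep=1$ and elliptic if
$\ep=-1$, with polar form $\langle\ ,\ \rangle$. For $z\neq0$ we have the standard evaluation
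$\sum_v\psi'(zQ(v))=\ep s'$, and completing the square gives
\begin{equation}\label{gauss}
\sum_{v\in U}\psi'\big(zQ(v)+\langle\xi,v\rangle\big)=\ep s'\,\psi'(-Q(\xi)/z),\qquad \xi\in U.
\end{equation}
Choose an injective additive map $\iota:\F_s\to\F_{s'}$. Let $\tau:\F_{s'}\to\F_s$ be the additive map
defined by $\psi(b\tau(z))=\psi'(\iota(b)z)$ for all $b\in\F_s$. The sets
\[
S_c=\big\{(x,y,v)\mid x\ne0,\ y=cx+\tau\big(Q(v)/\iota(x)\big)\big\},\qquad c\in\F_s,
\]
partition $T$. Every character of $E$ has the form $\chi(x,y,v)=\psi(ax+by)\psi'(\langle\xi,v\rangle)$,
and $\chi\in T^*$ exactly when $b\ne0$. We have
\[
\chi(S_c)=\sum_{x\ne0}\psi((a+bc)x)\sum_{v\in U}
\psi'\Big(\frac{\iota(b)}{\iota(x)}Q(v)+\langle\xi,v\rangle\Big).
\]
If $b=0$, this does not depend on $c$, so $\chi(S_c)=\chi(T)/s$. If $b\ne0$, then by \eqref{gauss} the
inner sum equals
\[
\ep s'\,\psi'\big(-\iota(x)Q(\xi)/\iota(b)\big)=\ep s'\,\psi\big(-x\,\tau(Q(\xi)/\iota(b))\big).
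\]
Let $S_c^*$ consist of the characters with $b\ne0$ and $a+bc=\tau(Q(\xi)/\iota(b))$. These sets
partition $T^*$. For $\chi\in T^*$ we obtain $\chi(S_c)=\ep s'(s1_{S_c^*}(\chi)-1)$, and hence
$\chi(T)=0$. Since $|E|=(ss')^2$, the two cases together give
\[
\FT\big(1_{S_c}-s^{-1}1_T\big)=\ep\big(1_{S_c^*}-s^{-1}1_{T^*}\big).
\]
If $u=0$ and $\ep=1$, the same computation applies with all terms involving $Q$ omitted. As $q$ divides
$s$, we can partition $\F_s$ into sets of sizes $s\rho_0,\dots,s\rho_d$. The corresponding unions of
the $S_c$ and of the $S_c^*$ split $(T,T^*)$.
\end{proof}

To pass to higher exponents we need a chain condition. A $p$-group $K$ of square order will be called
{\em $\kappa$-layered} if it has a chain of subgroups from $0$ to $K$ with the following two
properties.
\begin{itemize}
\item Every factor of the chain is elementary abelian of rank at least $\kappa$.
\item The chain has members $K_-\le K_+$ with $|K_-||K_+|=|K|$ such that either $K_+/K_-$ is elementary
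abelian of rank at least $2\kappa$, or $K_-=K_+$ and $\ep=1$.
\end{itemize}
Note that $|K_+/K_-|$ is a square.

\begin{lemma}\label{layer}
Let $L$ be a $p$-group of square order.
\begin{enumerate}
\item[(1)] If $\ep=1$ or $L$ is noncyclic, then $L^\kappa$ is $\kappa$-layered.
\item[(2)] If $L\neq0$ and $w(L)\ge2\kappa$, then $L$ is $\kappa$-layered.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|L|=p^{2n}$.

(1) If $\ep=1$, let $L_-=L_+$ be any subgroup of order $p^n$. Otherwise choose $M\le L$ with
$L/M\cong\Z_p^2$, and choose $L_-\le M$ of order $p^{n-1}$. Then $L/L_-$ is noncyclic, so it has a
subgroup $L_+/L_-\cong\Z_p^2$. In both cases take the $\kappa$th direct powers of the members of a
composition series of $L$ through $L_-$ and $L_+$.

(2) If $L$ is elementary abelian, use the chain $0<L$. Otherwise $n\ge2\kappa$. List the cyclic
factors of $L$ in nonincreasing order of size. Form a descending composition series by passing
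repeatedly through the list and replacing each nonzero factor in turn by its subgroup of index $p$.
Each pass has at least $w(L)\ge2\kappa$ steps, and a factor has the same position in all passes in
which it occurs. So any $2\kappa$ or fewer consecutive steps involve distinct factors, and therefore
give an elementary abelian quotient. Divide the $2n$ steps into runs of lengths $n-\kappa$, $2\kappa$,
$n-\kappa$. Since $n-\kappa\ge\kappa$, the outer runs can be divided further into runs of lengths
between $\kappa$ and $2\kappa$. This gives the required chain.
\end{proof}

Let $\OO$ be the Galois ring $GR(p^t,\kappa)$. It is a free $\Z_{p^t}$-module of rank $\kappa$, its
residue field $\OO/p\OO$ has order $p^\kappa$, and its group of units is
$\OO^\times=\OO\setminus p\OO$. There is an additive character $\Psi$ such that every additive
character of $\OO$ is $x\mapsto\Psi(ax)$ for a unique $a\in\OO$. The latter is trivial on $p^i\OO$
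exactly when $a\in p^{t-i}\OO$. The next lemma is a linear form of the composition of difference
matrices (cf.\ \cite{Bu}).

\begin{lemma}\label{trans}
Let $M_0\le M_1\le\dots\le M_h=M$ be groups with $p^tM=0$, and suppose that each $M_i/M_{i-1}$ is
elementary abelian of rank at least $\kappa$. Then there are $|M/M_0|$ additive maps $\OO\to M$ whose
values at any given $x\in\OO^\times$ form a transversal of $M_0$ in $M$.
\end{lemma}

\begin{proof}
Identify $M_i/M_{i-1}$ with the additive group of a field $F_i$, and choose an additive map
$\iota_i:\OO\to F_i$ with kernel $p\OO$. Since $\OO$ is free over $\Z_{p^t}$, for each $c\in F_i$ the
map $x\mapsto c\,\iota_i(x)$ lifts to an additive map $\alpha_{i,c}:\OO\to M_i$. For a unit $x$, the
elements $\alpha_{i,c}(x)$, $c\in F_i$, form a transversal of $M_{i-1}$ in $M_i$. Hence the maps
$\alpha_{1,c_1}+\dots+\alpha_{h,c_h}$ have the required property.
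\end{proof}

We now come to the central step.

\begin{lemma}\label{outer}
Let $G=X\times Y\times K$, where $X\cong Y\cong\Z_{p^t}^\kappa$, $t\geq1$, $\kappa\ge k$, $p^tK=0$, and
$K$ is $\kappa$-layered. Let $T=\{(x,y,v)\in G\mid x\notin pX\}$, and let $T^*$ be the set of characters
that are nontrivial on $p^{t-1}Y$. Then $(T,T^*)$ splits.
\end{lemma}

\begin{proof}
Identify $X$ and $Y$ with $\OO$, and write the characters of $G$ as
\[
\chi_{a,b,\theta}(x,y,v)=\Psi(ax+by)\theta(v),\qquad a,b\in\OO,\ \theta\in\wh K.
\]
Thus $T$ is given by $x\in\OO^\times$, and $T^*$ by $b\in\OO^\times$. The subgroups
$A=\OO\times p^{t-1}\OO\times K_+$ and $B=p\OO\times0\times K_-$ satisfy $|A||B|=|G|$, and
Lemma~\ref{quad} applies to
\[
A/B=(\OO/p\OO)\times p^{t-1}\OO\times(K_+/K_-).
\]
By Lemma~\ref{formal}(3), the pair $(S,S^*)$ splits, where
\[
S=\OO^\times\times p^{t-1}\OO\times K_+,\qquad
S^*=\{\chi_{a,b,\theta}\mid a\in p^{t-1}\OO,\ b\in\OO^\times,\ \theta\in K_-^\perp\}.
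\]
We will partition $T$ and $T^*$ simultaneously into images of $S$ and $S^*$ under automorphisms.

Put $J=|K/K_+|=|K_-|=|\wh K/K_-^\perp|$. Apply Lemma~\ref{trans} to the part of the chain above $K_+$,
and to the annihilators of the part below $K_-$. We obtain homomorphisms $\alpha_j:\OO\to K$ and
$\delta_j:\OO\to\wh K$, $1\le j\le J$, such that for all units $x$ and $b$,
\begin{equation}\label{tr}
\begin{aligned}
&\alpha_1(x),\dots,\alpha_J(x)\ \text{ is a transversal of $K_+$ in $K$},\\
&\delta_1(b),\dots,\delta_J(b)\ \text{ is a transversal of $K_-^\perp$ in $\wh K$}.
\end{aligned}
\end{equation}
Define homomorphisms $\beta_j:K\to\OO$ and $\eta_j:\wh K\to\OO$ by requiring that
$\Psi(b\beta_j(v))=\delta_j(b)(v)$ for all $b$, and $\Psi(\eta_j(\theta)x)=\theta(\alpha_j(x))$ for all
$x$. Let $Z$ be a transversal of $p^{t-1}\OO$ in $\OO$. For $1\le j\le J$ and $z\in Z$, consider the
automorphism
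\[
\sigma_{j,z}(x,y,v)=\big(x,\ y+zx+\beta_j(v),\ v+\alpha_j(x)\big).
\]

An element $(x,y,v)$ lies in $\sigma_{j,z}(S)$ if and only if
\[
x\in\OO^\times,\qquad v-\alpha_j(x)\in K_+,\qquad y-zx-\beta_j(v-\alpha_j(x))\in p^{t-1}\OO.
\]
For an element of $T$, the second condition holds for exactly one $j$, by \eqref{tr}. The third then
holds for exactly one $z$. So the sets $\sigma_{j,z}(S)$ partition $T$.

Next, $\chi_{a,b,\theta}\circ\sigma_{j,z}=\chi_{a+bz+\eta_j(\theta),\,b,\,\theta\delta_j(b)}$. This
lies in $S^*$ if and only if
\[
b\in\OO^\times,\qquad \theta\delta_j(b)\in K_-^\perp,\qquad a+bz+\eta_j(\theta)\in p^{t-1}\OO.
\]
For a character in $T^*$, the second condition again determines $j$, and the third determines $z$. So
the sets $\{\chi\mid\chi\circ\sigma_{j,z}\in S^*\}$ partition $T^*$. Parts (1) and (2) of
Lemma~\ref{formal} finish the proof.
\end{proof}

\begin{lemma}\label{step}
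Let $\kappa\ge k$, let $K$ be $\kappa$-layered, and suppose that $\Z_{p^{t-1}}^{2\kappa}\times K$ is
good.
\begin{enumerate}
\item[(1)] If $t\ge1$ and $p^tK=0$, then $G=\Z_{p^t}^{2\kappa}\times K$ is good.
\item[(2)] If $t\ge2$ and $K=\Z_{p^{t-2}}^\kappa\times L$ with $p^{t-1}L=0$, then
$G=\Z_{p^t}^{3\kappa}\times L$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the notation of Lemma~\ref{outer}, take $A=pX\times Y\times K$ and
$B=0\times p^{t-1}Y\times0$. Then $|A||B|=|G|$, $A/B\cong\Z_{p^{t-1}}^{2\kappa}\times K$, and
$(G\setminus A,\wh G\setminus B^\perp)=(T,T^*)$. Apply Lemma~\ref{formal}(4).

(2) Write $G=\OO^3\times L$ and $s=p^\kappa$, and let $\bar x\in\F_s^3$ be the reduction of $x\in\OO^3$
modulo $p$. Put $G_0=p\OO^3\times L$ and $\Omega=p^{t-1}\OO^3\times0$. For a point $P$ and a line $M$ of
${\rm PG}(2,s)$, viewed as subspaces of $\F_s^3$, put
\[
A_P=\{(x,v)\in G\mid\bar x\in P\},\qquad B_M=\{(p^{t-1}x,0)\mid\bar x\in M\}.
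\]
Then $B_M\le A_P$, since $t\ge2$, and $|A_P||B_M|=|G|$. The sets $A_P\setminus G_0$ partition
$G\setminus G_0$. The sets $B_M^\perp\setminus\Omega^\perp$ partition $\wh G\setminus\Omega^\perp$,
because a nontrivial character of $\Omega\cong\F_s^3$ is trivial on exactly one $2$-dimensional
$\F_s$-subspace.

Suppose that $P$ lies on $M$. Choose a basis $u_1,u_2,u_3$ of $\OO^3$ such that $\bar u_1$ spans $P$
and $\bar u_1,\bar u_2$ span $M$. Then $A_P/B_M=X\times Y\times K'$, where
\[
X=\OO u_1/p^{t-1}\OO u_1,\qquad Y=p\OO u_3,\qquad K'=(p\OO u_2/p^{t-1}\OO u_2)\times L.
\]
Here $X\cong Y\cong\Z_{p^{t-1}}^\kappa$ and $K'\cong K$, so $A_P/B_M$ is good. Moreover
Lemma~\ref{outer} applies to $A_P/B_M$ with $t-1$ in place of $t$. The preimage of the resulting pair
is $(A_P\setminus G_0,\,B_M^\perp\setminus\Omega^\perp)$, which therefore splits by
Lemma~\ref{formal}(3).

The incidence graph of ${\rm PG}(2,s)$ is regular and bipartite, so it has a perfect matching. Let
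$(P,M)$ be one edge of the matching. The union of the pairs belonging to all the other edges is
$(G\setminus A_P,\wh G\setminus B_M^\perp)$, and it splits by Lemma~\ref{formal}(1). Now apply
Lemma~\ref{formal}(4).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{lift}.} We must show that $G$ is good.

\medskip
\noindent{\bf Case (a).} We use induction on $|H|$. For $H=\Z_p^2$ the group $H^k$ is good by
hypothesis, so assume that $H\ne\Z_p^2$. Let $p^t$ be the exponent of $H$. If $w(H)\ne3$, write
$H=\Z_{p^t}^2\times H'$. If $w(H)=3$, then $t\ge2$ because $|H|$ is a square; write
$H=\Z_{p^t}^3\times L$ and put $H'=\Z_{p^{t-2}}\times L$. In both cases $|H'|$ is a square.

If $\ep=-1$, then $H'$ is noncyclic. Indeed, its rank is two less than that of $H$ unless $w(H)=3$ and
$t=2$, and in that case $H'=L$ is a nontrivial elementary abelian group of square order. So for either
sign $(H')^k$ is $k$-layered, by Lemma~\ref{layer}(1). By Lemma~\ref{step} with $\kappa=k$, it suffices
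to show that $H_1^k$ is good, where $H_1=\Z_{p^{t-1}}^2\times H'$.

If $w(H)\ge4$, then $w(H_1)=w(H)-2$. Otherwise $t\ge2$ and $H_1$ has exponent $p^{t-1}$. Either way,
$w(H_1)\ge2$. If $\ep=-1$, then $H_1$ has rank at least $4$, or else $t=1$ and $H_1=\Z_p^2$. Hence
$H_1^k$ is good, by induction or by hypothesis.

\medskip
\noindent{\bf Case (b).} Let $G=\Z_p^{2n}$. The case $n=2k$ is covered by (a). For $n\ge3k$, take
$\kappa=n-2k$ if $n<4k$, and $\kappa=k$ otherwise. Then $k\le\kappa\le n-\kappa$, so
$K=\Z_p^{2(n-\kappa)}$ is $\kappa$-layered by Lemma~\ref{layer}(2). Also $n-\kappa=2k$ or
$n-\kappa\ge3k$, so $K$ is good by induction. Apply Lemma~\ref{step}(1) with $t=1$.

\medskip
\noindent{\bf Case (c).} For a group of exponent $p^t$, let $c_i$ be the number of cyclic factors of
order at least $p^i$, so that $c_1\ge\dots\ge c_t=w(G)$. Let $\ell$ be the odd member of $\{k,k+1\}$. We
prove by induction on $t$ that a group of square order is good whenever
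\begin{equation}\label{inv}
c_t\ge8k+4-\ell\qquad\text{and}\qquad c_i\ge8k+4\quad\text{for }i<t.
\end{equation}
For $t=1$ this follows from (b). Let $t\ge2$. Put $b=0$ if $c_t$ is even, and $b=3\ell$ if $c_t$ is
odd. Then $(c_t-b)/2$ is an integer and is at least $2k$. Dividing it by $k$ and sharing the remainder
between two of the parts, we write
\[
(c_t-b)/2=\kappa_1+\dots+\kappa_h,\qquad k\le\kappa_1\le\dots\le\kappa_h\le3k/2.
\]
We reduce the group by Lemma~\ref{step}(1), with $\kappa=\kappa_1,\dots,\kappa_h$ in turn. The $i$th
step lowers $c_t$ by $2\kappa_i$ and leaves $c_1,\dots,c_{t-1}$ unchanged. For $i<h$, the group $K$ in
this step has $w(K)\ge2\kappa_{i+1}$. For $i=h$ it has $w(K)=3\ell$ if $b\ne0$, and
$w(K)=c_{t-1}-2\kappa_h\ge5k$ if $b=0$. So $w(K)\ge2\kappa_i$ in every step, and $K$ is
$\kappa_i$-layered by Lemma~\ref{layer}(2).

If $b=3\ell$, we reduce once more by Lemma~\ref{step}(2) with $\kappa=\ell$. This is allowed because
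now $w(K)=c_{t-1}-3\ell\ge2\ell$. The step lowers $c_t$ to $0$ and lowers $c_{t-1}$ by $\ell$. In both
cases we have reached a group of square order and exponent $p^{t-1}$ that satisfies \eqref{inv} with
$t-1$ in place of $t$. This completes the induction. \qed

\begin{remark}
(1) For odd $p$, the case $q=p$, $e=2$ gives PDS with the parameters of the elliptic affine polar graphs
in $\Z_{p^t}^4$ for every $t$, and in $\Z_{p^3}^3\times\Z_p$. The case $q=9$, $e=4$ gives four disjoint
$(3^{4t},2\cdot3^{4t-2})_{-1}$-sets in $\Z_{3^t}^8$. For $\ep=-1$, $m\ge2$ and $e\ge4$, we know of no
earlier family with the parameters of Theorem~\ref{old} in a nonelementary abelian group.

(2) Case (a) with $H=\Z_p^{2m}$ gives all the parameters produced by the quadratic form construction of
\cite{MX}, without assuming that the initial sets are cyclotomic.

(3) For $\ep=1$, a spread of $\Z_p^{2k}$ supplies initial sets for any $r_1,\dots,r_d$ with sum at most
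$q$. The corresponding result of Jedwab and Li \cite[Theorem 1.1]{JL} concerns the groups
$\prod_i\Z_{p^i}^{2s_i}$ in which every nonzero $s_i$ is at least $k$. Case (c) requires more factors
of largest order, but nothing of the other factors.
\end{remark}

\begin{corollary}
In Theorem~\ref{lift}, let $D_1,\dots,D_d$ be the sets obtained in $G$, and let $D_0$ consist of the
remaining nonzero elements. Then the graphs ${\rm Cay}(G,D_i)$ with $D_i\ne\emptyset$ form an amorphic
association scheme.
\end{corollary}

\begin{proof}
By Lemma~\ref{char}, $D_1\cup\dots\cup D_d$ is an $(N,R)_\ep$-set for some $R$. Its complement $D_0$ in
$G\setminus\{0\}$ is then an $(N,N+\ep-R)_\ep$-set, and Theorem~\ref{vD} applies.
\end{proof}

\section{Partial difference sets and the largest cyclic factors}

We now show that a group with too few cyclic factors of largest order cannot contain even the union of
the sets in Theorem~\ref{main}.

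\begin{theorem}\label{nec}
Let $q=p^k$, and let $G$ be an abelian $p$-group of order $N^2$, $N\ge q^2$, that contains an
$(N,N-N/q)_\ep$-set.
\begin{enumerate}
\item[(1)] If $p$ is odd, then $w(G)\ne k$.
\item[(2)] If $\ep=-1$, then $w(G)\ge k$, and equality is possible only if $G$ has exponent $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p^t$ be the exponent of $G$, and put $W=p^{w(G)}$. We may assume that $W\le q$, which forces
$t\ge2$. Let $D$ be the complement in $G$ of the given set, and put $\rho=1/q$ and $g=1_D-\rho$. By
Lemma~\ref{char},
\[
\FT g=\ep g^*,\qquad\text{where } g^*=1_{D^*}-\rho,\quad 0\in D,\quad\chi_0\in D^*.
\]
All character values of $D$ are rational. Galois conjugation therefore gives $\chi(nD)=\chi(D)$ for
every $\chi$ and every integer $n$ prime to $p$. Hence $nD=D$.

Let $\Omega=p^{t-1}G$ and $C=\{x\in G\mid p^{t-1}x=0\}$. Then $\Omega\le C$ and $|\Omega|=|G/C|=W$. For a
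coset $X$ of $\Omega$, put
\[
n_X=|D\cap X|,\qquad h_X=\sum_{x\in X}g(x)=n_X-\rho W.
\]
Since $0\in D$, we have $h_\Omega\ge0$. If $X=x+\Omega$ is not contained in $C$, then multiplication by
$1+p^{t-1}$ acts on $X$ as translation by $p^{t-1}x\ne0$. Hence
\begin{equation}\label{div}
p\mid n_X\qquad\text{whenever }X\not\subseteq C.
\end{equation}
Evaluating $\FT g$ at $\chi_0$ gives
\begin{equation}\label{m1}
\sum_Xh_X=|D|-\rho N^2=\ep(1-\rho)N.
\end{equation}
We have $(g^*)^2=\rho(1-\rho)+(1-2\rho)g^*$ and
$\sum_{\chi\in\Omega^\perp}g^*(\chi)=\ep Nh_\Omega/W$. So Parseval's identity in $G/\Omega$ gives
\begin{equation}\label{m2}
\sum_Xh_X^2=W\sum_{\chi\in\Omega^\perp}g^*(\chi)^2=M+\ep(1-2\rho)Nh_\Omega,
\qquad\text{where } M=\rho(1-\rho)N^2.
\end{equation}
When $W=q$, we have $h_X=n_X-1$, and $M$ is the number of cosets outside $C$. We distinguish three
cases.

\medskip
\noindent{\bf Case 1.} $W=q$ and $p$ is odd. By \eqref{div}, a coset outside $C$ has $h_X=-1$ or
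$h_X\ge2$, so $h_X^2\ge h_X+2$. The other cosets have $h_X^2\ge h_X$. Since $0\le h_\Omega\le q-1$,
equations \eqref{m1} and \eqref{m2} give
\[
M+\ep(1-\rho)N\le(1-2\rho)(q-1)N=(1-\rho)(q-2)N.
\]
Thus $N/q+\ep\le q-2$, contrary to $N\ge q^2$. This proves (1).

\medskip
\noindent{\bf Case 2.} $W=q$, $p=2$ and $\ep=-1$. By \eqref{m2} we have $\sum h_X^2\le M$. By
\eqref{div}, $h_X$ is odd for each of the $M$ cosets outside $C$. Therefore $n_X=1$ for all
$X\subseteq C$. Suppose that $t\ge3$, and let $x$ have order $2^t$. Multiplication by the odd number
$1+2^{t-2}$ acts on the coset $X=2x+\Omega\subseteq C$ as translation by $2^{t-1}x\ne0$. So $n_X$ is
even, a contradiction. Hence $G$ has exponent $4$.

\medskip
\noindent{\bf Case 3.} $W<q$ and $\ep=-1$. Since $\chi_0\in D^*$ and $|C^\perp|=W$,
\[
\sum_{x\in C}g(x)=-\frac{|C|}{N}\sum_{\chi\in C^\perp}g^*(\chi)\le-\frac{|C|}{N}(1-\rho W)\le0.
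\]
Thus $|D\cap C|\le\rho N^2/W$. Put $\Delta=2|D|-\rho N^2$. By \eqref{div} and \eqref{m2},
\[
\Delta+\rho N^2-\frac{\rho N^2}{W}\le2|D|-|D\cap C|\le\sum_Xn_X^2
=\sum_Xh_X^2+\rho W\Delta\le M+\rho W\Delta .
\]
Rearranging and dividing by $1-\rho W>0$, we obtain $\Delta\le\rho N^2/W\le\rho N^2/2$. On the other
hand $\Delta=\rho N^2-2(1-\rho)N$ by \eqref{m1}. It follows that $N<4q$. This is impossible, because
$q\ge2W\ge4$ and $N\ge q^2$.

\medskip
The three cases together prove (2).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} Theorem~\ref{old} with $m=1$, or the affine polar
construction when $e=2$, gives $e$ disjoint $(q,f)_\ep$-sets in $\Z_p^{2k}$. So part (1) follows from
Theorem~\ref{lift}(a).

Conversely, suppose that $H^k$ contains $e$ disjoint $(q^m,fq^{m-1})_\ep$-sets. By Lemma~\ref{char}
their union is an $(N,N-N/q)_\ep$-set, where $N=q^m\ge q^2$. If $w(H)=1$, then $w(H^k)=k$. Under the
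hypotheses of part (2) this contradicts Theorem~\ref{nec}. \qed

\medskip
For $q=2$ our arguments leave no case undecided. A {\em Hadamard difference set} is a difference set $D$
with parameters $(4u^2,2u^2-u,u^2-u)$; we allow $u=1$. It is {\em reversible} if $-D=D$. Up to
complementation, the reversible Hadamard difference sets are the sets $D$ for which $\FT(1_D-\frac12)$
takes only the values $\pm\frac12$. For the known constructions see \cite[Section 8]{JL}. Necessary
conditions in $2$-groups were studied by Xiang \cite{X} and Webster \cite{We}, and we claim no novelty
for the ``only if'' half of the next result. The ``if'' half includes groups such as
$\Z_8^3\times\Z_2$, for which we know of no earlier construction.

\begin{corollary}
A nontrivial abelian $2$-group $G$ of square order contains a reversible Hadamard difference set if and
only if $w(G)\ge2$ or $G$ has exponent $4$.
\end{corollary}

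\begin{proof}
Let $|G|=N^2$. A single nonzero element of $\Z_2^2$ forms a $(2,1)_1$-set. So if $w(G)\ge2$, then
Theorem~\ref{lift}(a) with $q=2$ gives an $(N,N/2)_1$-set in $G$. It has $\lambda=\mu$, and is a
reversible Hadamard difference set.

If $w(G)=1$ and the exponent is $4$, then $G$ is a direct product of groups of order $4$. On each of
them, the function $1-2\cdot1_{\{0\}}$ and its transform take only the values $\pm1$. The product of these
functions has the same property on $G$, and so yields the required set.

Finally, let $w(G)=1$, let the exponent be at least $8$, and suppose that $D$ is a reversible Hadamard
difference set in $G$. We use the notation of the proof of Theorem~\ref{nec}, with $W=q=2$. The
character values of $D$ are rational, and $(\FT g)^2=\frac14$ gives $\sum h_X^2=N^2/4=M$. Case 2 of that
proof uses only these facts, and it gives a contradiction.
\end{proof}

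\begin{remark}\label{open}
Our results stop short of a classification of all abelian groups in the following respects.

(1) For $\ep=-1$ we do not treat the groups $H^k$ in which $H$ is nonelementary of rank $2$ or $3$ and
$w(H)\ge2$. For $p=2$, $q>2$ and $w(H)=1$, we leave open the case $\ep=1$ and the case of exponent $4$.
Exponent $4$ is a real exception, since the examples of \cite{DX04,DX06} include groups with $q=4$ and
$w(H)=1$.

(2) For groups covered by neither (a) nor (b) of Theorem~\ref{lift}, the range $k<w(G)<8k+4$ is not
decided.

(3) Let $\ep=-1$ and $\sum r_i=q-1$, and let $G$ be elementary abelian. The conclusion of
Theorem~\ref{lift} holds for $N=q^2$ and for $N\ge q^3$. It fails for $q<N<q^2$, because the remaining
nonzero elements would form an $(N,N/q-1)_{-1}$-set with $\lambda<0$. The range $q^2<N<q^3$ is not decided.
\end{remark}

\end{document}
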